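\documentclass{article}

\usepackage[french,english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bb}{\mathcal{B}_b(E)}
\newcommand{\Bp}{\mathcal{B}_+(E)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Convergence of reinforced diffusions to the quasi-stationary distribution: a proof by iterated averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A diffusion in a bounded domain is restarted, whenever it hits the boundary, from a point drawn from its own past. Bena\"im,
  Champagnat and Villemonais proved that its occupation measure converges almost surely to the quasi-stationary distribution of the
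  killed diffusion. We give a short proof of this theorem, made of one martingale law of large numbers followed by repeated
  averaging. It needs no tightness estimate and no limiting differential equation, and it applies to every absorbed Markov process
  whose conditional laws converge exponentially fast, uniformly in the starting point.
\end{abstract}

\selectlanguage{french}
\begin{abstract}
  Une diffusion dans un domaine born\'e repart, \`a chaque passage au bord, d'un point tir\'e dans son propre pass\'e. Bena\"im,
  Champagnat et Villemonais ont \'etabli la convergence presque s\^ure de sa mesure d'occupation vers la loi quasi-stationnaire de la
  diffusion tu\'ee. Nous en donnons une preuve courte, fond\'ee sur une loi des grands nombres pour martingales et sur des moyennes
  it\'er\'ees.
\end{abstract}
\selectlanguage{english}

\noindent\textit{Keywords:} reinforced processes, quasi-stationary distributions, Green operator, martingale law of large numbers.

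\medskip\noindent\textit{2020 Mathematics Subject Classification.} Primary: 60F15, 60J60; Secondary: 60G42, 60J25.

\section{Introduction}
\label{sec:intro}

Consider a time homogeneous Markov process $(X_t)_{t\geq 0}$, jointly measurable in $(t,\omega)$, which moves in a measurable space
$E$ until the time $\tau_\partial$ at which it is absorbed at a point $\partial\notin E$. We write $\PP_x$ for its law when $X_0=x$.
For each $x\in E$, we suppose that $\PP_x(0<\tau_\partial<\infty)=1$ and that $\PP_x(t<\tau_\partial)>0$ for every $t\geq 0$.

A reinforced process $Y$ is obtained by putting paths of $X$ end to end. Fix a probability measure $\mu$ on $E$ and let $X^{(1)}$
have law $\PP_\mu$. Once $X^{(1)},\ldots,X^{(n)}$ have been drawn, with absorption times
$\tau_\partial^{(1)},\ldots,\tau_\partial^{(n)}$, set $\theta_0=0$ and, for $1\leq k\leq n$,
\[
  \theta_k=\tau_\partial^{(1)}+\cdots+\tau_\partial^{(k)},\qquad
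  Y_t=X^{(k)}_{t-\theta_{k-1}}\quad\text{for }\theta_{k-1}\leq t<\theta_k.
\]
This defines the occupation measure
\[
  \mu_t=\frac1t\int_0^t\delta_{Y_s}\,ds
\]
for $0<t\leq\theta_n$. The next path $X^{(n+1)}$ is then drawn with law $\PP_{\mu_{\theta_n}}$, conditionally on
$\mathcal F_n=\sigma(X^{(1)},\ldots,X^{(n)})$.

Aldous, Flannery and Palacios~\cite{AFP} proposed this scheme for finite Markov chains and used urn theory to show that $\mu_t$ tends
to the quasi-stationary distribution. Proofs by stochastic approximation were given by Bena\"im and Cloez~\cite{BC} and by Blanchet,
Glynn and Zheng~\cite{BGZ}. That method was carried over to compact spaces by Bena\"im, Cloez and Panloup~\cite{BCP}, to diffusions
killed at a bounded rate on compact manifolds by Wang, Roberts and Steinsaltz~\cite{WRS}, and to non-compact spaces, through
measure-valued P\'olya urns, by Mailler and Villemonais~\cite{MV} (see also Armfield and Mailler~\cite{AM}). Diffusions killed at the
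boundary of a domain, left open in~\cite{BCP}, were treated by Bena\"im, Champagnat and Villemonais~\cite{BCV}. They show that the
empirical measure of the restarting points is, after a time change, an asymptotic pseudo-trajectory~\cite{B} of a measure-valued
differential equation. This calls for a tightness estimate, obtained by coupling with a reflected Brownian motion, for a Lipschitz
estimate on the Green operator, and for a study of the equation itself. Asymptotic pseudo-trajectories are also used in the later work
of Panloup and Reygner~\cite{PR} on Euler schemes and of Bena\"im, Berah and Germain~\cite{BBG} on reducible finite chains.

Our purpose is to prove the theorem of~\cite{BCV} without any of these steps. We start from the same fact about the killed process,
namely the uniform convergence of its conditional laws~\cite{CCV}. Beyond this we use only the convergence of $L^2$-bounded
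martingales and Kronecker's lemma. Let $K$ be the Green operator of $X$, scaled so that its positive eigenfunction $\eta$ satisfies
$K\eta=\eta$. A law of large numbers shows that, for positive $g$, the ratio $\mu_{\theta_n}(g)/\mu_{\theta_n}(\eta)$ is equivalent to
an average of earlier values of the same ratio with $Kg$ in place of $g$. Repeating this $j$ times replaces $g$ by $K^jg$, which is
uniformly close to a multiple of $\eta$. Taking $g=\one$ shows that the ratios are bounded, which does the job of tightness, and their
limit can then be read off.

The idea of feeding a law of large numbers back into itself comes from Ornstein's argument for Friedman's two-colour urn, reported by
Freedman~\cite{F}. Our law of large numbers is a variant of L\'evy's conditional Borel--Cantelli lemma (see Dubins and
Freedman~\cite{DF}), and a closely related martingale appears in the last step of~\cite{BCV}. The contribution of this note is the
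averaging argument of Subsection~\ref{sec:averaging}, which turns these ideas into a proof on a general state space, with no a priori
lower bound on $\theta_n$.

Section~\ref{sec:main} gives the hypotheses and the theorem. Section~\ref{sec:green} contains the one property of the Green operator
that we need, and Section~\ref{sec:proof} contains the proof of the theorem.

\section{Main result}
\label{sec:main}

The hypotheses are those of~\cite{BCV}. The state space $E=D$ is a bounded connected open subset of $\RR^d$, $d\geq 2$, whose boundary
is of class $C^2$. Until it is absorbed on hitting $\partial D$, the process $X$ solves
\begin{equation}
  \label{eq:SDE}
  dX_t=\sigma(X_t)\,dB_t+b(X_t)\,dt,
\end{equation}
with $B$ a Brownian motion in $\RR^r$. The drift $b:D\to\RR^d$ is continuous and bounded. The coefficient
$\sigma:D\to\RR^{d\times r}$ is continuous, with $\sigma\sigma^*$ uniformly elliptic, and there is a function $\psi$ with
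$\int_0^1\psi(\rho)\,d\rho<\infty$ such that
\begin{equation}
  \label{eq:sigma}
  |\sigma(x)-\sigma(y)|^2\leq |x-y|\,\psi(|x-y|)\quad\text{for all }x\neq y\text{ in }D.
\end{equation}

Let $\Bb$ be the space of bounded measurable functions on $E$, with the supremum norm. For $f\in\Bb$, put
$P_tf(x)=\EE_x[f(X_t)\one_{t<\tau_\partial}]$. We use the following theorem of Champagnat, Coulibaly-Pasquier and
Villemonais~\cite[Section~5.3]{CCV}, in the form in which it also serves as the starting point of~\cite[Section~2]{BCV}. \emph{Under
the above hypotheses, there are a probability measure $\alpha$ on $E$ and constants $C,\gamma>0$ such that}
\begin{equation}
  \label{eq:mixing}
  \left|\frac{P_tf(x)}{P_t\one(x)}-\alpha(f)\right|\leq Ce^{-\gamma t}\|f\|_\infty,\qquad x\in E,\ t\geq 0,\ f\in\Bb.
\end{equation}
\emph{The measure $\alpha$ is the unique quasi-stationary distribution of $X$}, that is, the only probability measure with
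$\PP_\alpha(X_t\in\cdot\mid t<\tau_\partial)=\alpha$ for all $t$. By the Markov property, $\tau_\partial$ is exponentially distributed
under $\PP_\alpha$, so that $\alpha(P_t\one)=e^{-\lambda_0t}$ for some $\lambda_0>0$.

\begin{rem}
  The hypotheses on $D$, $b$ and $\sigma$ enter only through~\eqref{eq:mixing}. The theorem below therefore holds, with the same
  proof, for every process as in Section~\ref{sec:intro} that satisfies~\eqref{eq:mixing}. A necessary and sufficient condition
  for~\eqref{eq:mixing} is given in~\cite[Theorem~2.1]{CV}.
\end{rem}

\begin{rem}
  We do not assume that $\theta_n\to\infty$. This is part of the conclusion, and it ensures that $\mu_t$ is defined for all $t>0$.
\end{rem}

\begin{thm}[Bena\"im, Champagnat and Villemonais~\cite{BCV}]
  \label{thm:main}
  Whatever the initial distribution $\mu$, we have $\theta_n/n\to1/\lambda_0$ almost surely and, for each $f\in\Bb$,
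  \[
    \lim_{t\to\infty}\mu_t(f)=\alpha(f)\quad\text{almost surely.}
  \]
\end{thm}

\section{Properties of the Green operator}
\label{sec:green}

The Green operator $A$ and its scaled version $K$ are defined by
\[
  Af(x)=\EE_x\left[\int_0^{\tau_\partial}f(X_s)\,ds\right]=\int_0^\infty P_tf(x)\,dt,\qquad K=\lambda_0A.
\]
Let $\Bp$ be the set of functions of $\Bb$ that are strictly positive at every point; their infimum may be zero. The next result is
known: $\eta$ is constructed in~\cite[Proposition~2.3]{CV}, and~\eqref{eq:powers} is a weak form of~\cite[Proposition~3.1]{BCV}. We
derive it from~\eqref{eq:mixing} to keep the proof self-contained.

\begin{prop}
  \label{prop:green}
  The operator $K$ is bounded on $\Bb$ and maps $\Bp$ into itself. There is a function $\eta\in\Bp$ such that $K\eta=\eta$ and, for
  every $f\in\Bb$,
  \begin{equation}
    \label{eq:powers}
    \delta_j(f):=\|K^jf-\alpha(f)\eta\|_\infty\xrightarrow[j\to\infty]{}0.
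  \end{equation}
\end{prop}

\begin{proof}
  Put $h_t=e^{\lambda_0t}P_t\one$, so that $0<h_t\leq e^{\lambda_0t}$. For $s\in[0,1]$, inequality~\eqref{eq:mixing} applied to
  $P_s\one$ gives $|h_{t+s}/h_t-1|\leq Ce^{\lambda_0}e^{-\gamma t}$. Take logarithms and sum over steps of length at most one: for
  some constants $t_0$ and $C'$,
  \[
    \|\log(h_u/h_t)\|_\infty\leq C'e^{-\gamma t},\qquad u\geq t\geq t_0.
  \]
  Hence the functions $h_t$ are uniformly bounded, and they converge uniformly to some $\eta\in\Bp$. In particular $K$ is bounded,
  and it preserves $\Bp$ because $\tau_\partial>0$. Using~\eqref{eq:mixing} again, we see that
  $\varepsilon_t:=\|e^{\lambda_0t}P_tf-\alpha(f)\eta\|_\infty$ is bounded and tends to $0$.

  Let $p_j(t)=\lambda_0^jt^{j-1}e^{-\lambda_0t}/(j-1)!$ be the Gamma probability density. By the semigroup property,
  \[
    K^jf=\lambda_0^j\int_{[0,\infty)^j}P_{s_1+\cdots+s_j}f\,ds_1\cdots ds_j=\int_0^\infty p_j(t)\,e^{\lambda_0t}P_tf\,dt.
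  \]
  Therefore $\delta_j(f)\leq\frac{(\lambda_0T)^j}{j!}\sup_{t\geq 0}\varepsilon_t+\sup_{t\geq T}\varepsilon_t$ for all $T>0$, which
  proves~\eqref{eq:powers}. Finally, $K\eta=\eta$ because $\eta$ is the uniform limit of $K^j\one$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We write $\nu_n=\mu_{\theta_n}$ for $n\geq 1$, and $u_n\sim v_n$ when $u_n/v_n\to1$. All the probabilistic work is done in
Subsection~\ref{sec:LLN}. In Subsection~\ref{sec:averaging} we deduce the convergence of $\nu_n$ by a pathwise argument, and in
Subsection~\ref{sec:end} we return to continuous time.

\subsection{A law of large numbers}
\label{sec:LLN}

\begin{lem}
  \label{lem:LLN}
  Let $g\in\Bp$ and $S_n=\sum_{k=1}^n\nu_k(Ag)$. Almost surely,
  \[
    S_n\to\infty\qquad\text{and}\qquad\theta_{n+1}\nu_{n+1}(g)\sim S_n.
  \]
\end{lem}

\begin{proof}
  Since $\EE\,\theta_n\leq n\|A\one\|_\infty$, Fatou's lemma gives $\liminf\theta_n/n<\infty$ almost surely. The sums
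  $\sum_{n/2<k\leq n}1/\theta_k\geq n/(2\theta_n)$ then do not tend to $0$, so $\sum_k1/\theta_k=\infty$. Keeping only the
  contribution of the first path to $\nu_k$, we have $\nu_k(Ag)\geq\theta_1\nu_1(Ag)/\theta_k$, where $\theta_1\nu_1(Ag)>0$. Thus
  $S_n\to\infty$.

  By the Markov property,
  \[
    \EE_x\left[\Big(\int_0^{\tau_\partial}g(X_s)\,ds\Big)^2\right]
    =2\,\EE_x\left[\int_0^{\tau_\partial}g(X_s)\,Ag(X_s)\,ds\right]\leq c\,Ag(x),
  \]
  with $c=2\|Ag\|_\infty$. So the variables $\xi_k=\int_{\theta_{k-1}}^{\theta_k}g(Y_s)\,ds$ satisfy, for $k\geq 1$ and with $S_0=0$,
  \[
    \EE[\xi_{k+1}\mid\mathcal F_k]=\nu_k(Ag)=S_k-S_{k-1},\qquad
    \EE[\xi_{k+1}^2\mid\mathcal F_k]\leq c\,(S_k-S_{k-1}).
  \]
  As $S_k$ is $\mathcal F_k$-measurable,
  \[
    N_n=\sum_{k=1}^n\frac{\xi_{k+1}-\nu_k(Ag)}{1+S_k}
  \]
  is an $(\mathcal F_{n+1})$-martingale, and
  \[
    \EE N_n^2\leq c\,\EE\sum_{k=1}^n\frac{S_k-S_{k-1}}{(1+S_k)^2}\leq c\int_0^\infty\frac{ds}{(1+s)^2}=c.
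  \]
  Hence $N_n$ converges almost surely. Kronecker's lemma yields $\xi_2+\cdots+\xi_{n+1}-S_n=o(S_n)$, and it remains to note that
  $\theta_{n+1}\nu_{n+1}(g)=\xi_1+\cdots+\xi_{n+1}$.
\end{proof}

\subsection{The occupation measure at the restarting times}
\label{sec:averaging}

For $g\in\Bp$, let $r(g)$ be the positive sequence with terms
\[
  r_n(g)=\frac{\nu_n(g)}{\nu_n(\eta)},\qquad n\geq 1.
\]
For a real sequence $u=(u_n)_{n\geq 1}$, define the sequence of weighted averages $Mu$ by
\[
  (Mu)_1=u_1,\qquad (Mu)_{n+1}=\frac{\sum_{k=1}^n\nu_k(\eta)\,u_k}{\sum_{k=1}^n\nu_k(\eta)}.
\]
The operator $M$ is random, but it does not depend on $g$. For all $j$ and $n$, the number $(M^ju)_n$ is a convex combination of
$u_1,\ldots,u_n$.

\begin{lem}
  \label{lem:iterate}
  For all $g\in\Bp$ and $j\geq 1$, almost surely, $r(g)\sim M^jr(K^jg)$.
\end{lem}

\begin{proof}
  Apply Lemma~\ref{lem:LLN} to $g$ and to $\eta$, and divide. Since $K\eta=\eta$,
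  \[
    r_{n+1}(g)\sim\frac{\sum_{k=1}^n\nu_k(Kg)}{\sum_{k=1}^n\nu_k(\eta)}=\big(Mr(Kg)\big)_{n+1}.
  \]
  This is the case $j=1$. If the claim holds for $j$, we may apply it to $Kg$ and get $r(Kg)\sim v$, where $v=M^jr(K^{j+1}g)$. The
  positive series $\sum_k\nu_k(\eta)r_k(Kg)$ and $\sum_k\nu_k(\eta)v_k$ have equivalent terms. The first one is $\sum_k\nu_k(Kg)$,
  which diverges by Lemma~\ref{lem:LLN}, so their partial sums are equivalent too. Hence $r(g)\sim Mr(Kg)\sim Mv$, which is the claim
  for $j+1$.
\end{proof}

\begin{prop}
  \label{prop:discrete}
  For every $g\in\Bp$, almost surely, $\nu_n(g)\to\alpha(g)$.
\end{prop}

\begin{proof}
  We work on the almost sure event on which Lemma~\ref{lem:iterate} holds for $g$ and for $\one$, for all $j$. Put
  $R_n=\max_{k\leq n}r_k(\one)$, which is finite. Integrating the inequality $|K^jg-\alpha(g)\eta|\leq\delta_j(g)$ against
  $\nu_k/\nu_k(\eta)$ gives $|r_k(K^jg)-\alpha(g)|\leq\delta_j(g)\,r_k(\one)$. Taking convex combinations, we obtain
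  \begin{equation}
    \label{eq:key}
    \left|\big(M^jr(K^jg)\big)_n-\alpha(g)\right|\leq\delta_j(g)\,R_n,\qquad j,n\geq 1,
  \end{equation}
  and the same is true with $\one$ in place of $g$.

  First use~\eqref{eq:key} for the function $\one$, with $j$ such that $\delta_j(\one)\leq1/4$. By Lemma~\ref{lem:iterate}, there is
  a random $n_0$ such that
  \[
    r_n(\one)\leq2\big(M^jr(K^j\one)\big)_n\leq2+R_n/2,\qquad n\geq n_0.
  \]
  Since $R_n$ is nondecreasing, it follows that $R_n\leq\max(R_{n_0},2+R_n/2)$, and so $R_n\leq\max(R_{n_0},4)$. Thus
  $R:=\sup_nR_n$ is finite.

  Now Lemma~\ref{lem:iterate} and~\eqref{eq:key} give, for every $j$,
  \[
    \limsup_{n\to\infty}|r_n(g)-\alpha(g)|\leq\delta_j(g)\,R.
  \]
  Letting $j\to\infty$, we get $r_n(g)\to\alpha(g)$ from~\eqref{eq:powers}. In the same way $r_n(\one)\to1$, and therefore
  $\nu_n(g)=r_n(g)/r_n(\one)\to\alpha(g)$.
\end{proof}

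\subsection{End of the proof}
\label{sec:end}

Proposition~\ref{prop:discrete} gives $\nu_k(A\one)\to\alpha(A\one)=\int_0^\infty e^{-\lambda_0t}\,dt=1/\lambda_0$. By
Lemma~\ref{lem:LLN} with $g=\one$, almost surely,
\[
  \theta_{n+1}\sim\sum_{k=1}^n\nu_k(A\one)\sim\frac{n}{\lambda_0}.
\]
This is the first assertion of the theorem. It implies that $\theta_n\to\infty$ and $\theta_{n+1}/\theta_n\to1$.

Given $f\in\Bb$, let $g=f+\|f\|_\infty+1$, which belongs to $\Bp$. The function $t\mapsto t\mu_t(g)$ is increasing, so
\[
  \frac{\theta_n}{\theta_{n+1}}\,\nu_n(g)\leq\mu_t(g)\leq\frac{\theta_{n+1}}{\theta_n}\,\nu_{n+1}(g),\qquad
  \theta_n\leq t\leq\theta_{n+1}.
\]
Both bounds tend almost surely to $\alpha(g)$ by Proposition~\ref{prop:discrete}. Subtracting the constant $\|f\|_\infty+1$, we
conclude that $\mu_t(f)\to\alpha(f)$ almost surely. \qed

\end{document}
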